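\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}{Setup}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Hprod}{{\textstyle\prod^{\HOD}}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}

\title{A covering lemma and Silver's theorem for HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

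\begin{document}

\begin{abstract}
We prove the following in ZFC. (1) A set of ordinals is either covered by countably many small ordinal definable sets, or has an uncountable subset that meets each small ordinal definable set finitely. (2) If $\HOD$ covers countable sets, then it has the $\kappa$-cover property for every uncountable limit cardinal $\kappa$. (3) For $\HOD$, Magidor's covering theorem holds with either of its two side hypotheses deleted. (4) If $\kappa$ is a singular strong limit of uncountable cofinality and $\HOD$ computes $2^\lambda$ correctly for stationarily many $\lambda<\kappa$, then $|(2^\kappa)^{\HOD}|=2^\kappa$. The last result answers a question of Benhamou, Cummings, Goldberg, Hayut and Poveda.
\end{abstract}

\maketitle

\section{Introduction}

A covering lemma says that an inner model approximates the universe unless a specific obstruction is present. For $L$ and the core models such lemmas are proved with fine structure. G\"odel's model $\HOD$ has no fine structure, and the covering dichotomies known for it use large cardinals instead: an extendible cardinal in Woodin's HOD dichotomy \cite{WDR}, and a strongly compact cardinal in Goldberg's \cite{Gol}. In general $\HOD$ can be very far from $V$. It may miscompute the successor of every infinite cardinal \cite{CFG}, and every uncountable regular cardinal may be $\omega$-strongly measurable in it \cite{BLS}.

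\smallskip

Nevertheless, ZFC restricts the ways in which $\HOD$ and $V$ can differ. Goldberg--Poveda \cite{GP} proved an analogue of Silver's theorem \cite{Sil}: if $\kappa$ is a singular strong limit of uncountable cofinality and $\lambda^{+\HOD}=\lambda^+$ for stationarily many $\lambda<\kappa$, then $\kappa^{+\HOD}=\kappa^+$. Benhamou--Cummings--Goldberg--Hayut--Poveda \cite{BCGHP} showed that such a $\kappa$ is never the first place where covering over $\HOD$ fails. These results suggest that every failure of covering over $\HOD$ comes from countable sets. We prove this up to finitely many cardinal successors in general, and exactly when $\HOD$ is cardinal-correct or satisfies GCH.

\smallskip

The first theorem has no hypothesis on $\HOD$ or on $V$.

\begin{theorem}[Covering lemma for $\HOD$]\label{thm:dichotomy}
Let $X$ be an infinite subset of an ordinal $\gamma$ and let $\theta\geq 2^{2^{|X|}}$ be a cardinal. Exactly one of the following holds:
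\begin{enumerate}
\item $X$ is covered by countably many $\OD$ sets of size at most $\theta$.
\item Some uncountable $Z\s X$ has finite intersection with every $\OD$ set of size at most $\theta$.
\end{enumerate}
In case $(2)$, $\HOD$ has a proper, countably complete, $(2^{\aleph_1})^+$-saturated ideal on $\gamma$ that contains all $\OD$ subsets of $\gamma$ of size at most $\theta$.
\end{theorem}

The first alternative has the shape of Magidor's covering lemma for the core model \cite{Mag}. Countable unions cannot be avoided there, because of Prikry sequences. The set $Z$ in the second alternative behaves like a Magidor sequence.

\smallskip

A different theorem of Magidor \cite[Theorem~2.33]{AM} says that a cofinality-correct inner model of GCH that covers countable sets has the full cover property. It is shown in \cite{BCGHP} that GCH cannot be omitted. For $\HOD$ it can. In the next theorem, unlike the previous one, the continuum function of $V$ plays no role.

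\begin{theorem}\label{thm:cover}
Suppose that every countable set of ordinals is contained in an $\OD$ set of size at most $\aleph_1$.
\begin{enumerate}
\item Every infinite set of ordinals $X$ is contained in an $\OD$ set of size less than $|X|^{+\omega}$. Hence $(\HOD,V)$ has the $\kappa$-cover property for every uncountable limit cardinal $\kappa$.
\item If $\HOD$ is cardinal-correct, then $(\HOD,V)$ has the full cover property.
\item If $\HOD\models\mathrm{GCH}$, then $(\HOD,V)$ has the full cover property.
\end{enumerate}
\end{theorem}

By comparison, \cite[Theorem~1.6]{BCGHP} obtains full covering up to a strong limit cardinal from cardinal-correctness together with the $\cf(\lambda)^+$-cover property at every smaller cardinal $\lambda$. Its hypothesis thus already includes covering for uncountable sets. We have not been able to decide whether full covering follows when the hypotheses of (2) and (3) are both dropped.

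\smallskip

The last part of the paper concerns the power-set function. Question~6.2 of \cite{BCGHP} asks whether agreement between the continuum functions of $\HOD$ and $V$ is compact. The answer is yes, by clause (1) below.

\begin{theorem}[Silver's theorem for $\HOD$]\label{thm:silver}
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality and let $\alpha<\cf(\kappa)$. Each of the following holds for $\lambda=\kappa$ provided it holds for stationarily many cardinals $\lambda<\kappa$:
\begin{enumerate}
\item $|(2^\lambda)^{\HOD}|=2^\lambda$.
\item $2^\lambda\leq(\lambda^{+\alpha})^{\HOD}$.
\item $\lambda^+\leq(\lambda^{+\alpha})^{\HOD}$.
\item $\lambda^+$ is not strongly inaccessible in $\HOD$.
\end{enumerate}
\end{theorem}

When $V=\HOD$, clause (2) is Silver's theorem. Clause (3) for $\alpha=1$ is the theorem of Goldberg--Poveda, and in this case we also remove the strong limit assumption.

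\begin{theorem}\label{thm:successor}
Let $\kappa$ be any singular cardinal of uncountable cofinality. If $\lambda^{+\HOD}=\lambda^+$ for stationarily many $\lambda<\kappa$, then $\kappa^{+\HOD}=\kappa^+$.
\end{theorem}

Definability is essential here. The pair of models built in \cite[\S5]{BCGHP} has the same cofinalities, the same $\omega$-sequences of ordinals and the same bounded subsets of a strong limit $\kappa$ of cofinality $\omega_1$, but different values of $2^\kappa$. So Theorems~\ref{thm:dichotomy}, \ref{thm:cover} and \ref{thm:silver} can all fail for an arbitrary inner model.

\smallskip

The proofs use the ranks of Galvin--Hajnal \cite{GH} and the ideals that Shelah attaches to them in his choiceless pcf theory \cite{Sh497,Sh835}. The closest precedent for Theorem~\ref{thm:cover} is Shelah's theorem \cite{Sh835} that in ZF+DC, if $\mathcal{P}(\mathcal{P}(\mu))$ and every $[\lambda]^{\aleph_0}$ are well-orderable, then so is every $[\lambda]^\mu$. Also, Goldberg \cite{Gol} used ultrapowers and Vop\v{e}nka's theorem to lift covering from a strongly compact cardinal to the strong limit cardinals above it. Arguments of this kind use a filter as a parameter, and removing that parameter costs exponentials. The main work in Theorem~\ref{thm:cover} is to avoid the parameter. We do so by producing least upper bounds modulo ordinal definable ideals and then converting them into ordinal definable functions.

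\smallskip

Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:dichotomy} proves Theorem~\ref{thm:dichotomy}, Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}, and Section~\ref{sec:silver} proves Theorems~\ref{thm:silver} and~\ref{thm:successor}. These three sections are independent of one another. Section~\ref{sec:questions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Cardinalities, cofinalities, successors and stationarity are computed in $V$ unless stated otherwise. The pair $(\HOD,V)$ has the \emph{$\kappa$-cover property} if every set of ordinals of size ${<}\kappa$ is contained in an $\OD$ set of size ${<}\kappa$. It has the \emph{full cover property} if every set of ordinals $X$ is contained in an $\OD$ set of size at most $|X|+\aleph_1$. There is a definable bijection between $\HOD$ and $\Ord$, so covering statements apply equally to subsets of $\HOD$.

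We write $\Hprod A$ for $\HOD\cap\prod A$. For each ordinal $y>0$, let
$$c_y\colon\cf^{\HOD}(y)\to y$$
be the least increasing cofinal map in the canonical well-order of $\HOD$. Successor ordinals have cofinality $1$. On an ordinal of uncountable cofinality we use Fodor's lemma in this form: a regressive function on a stationary set is bounded on a stationary subset.

The following observation is used repeatedly. Suppose that $J$ is an $\OD$ ideal and that $g$ is a least upper bound modulo $J$ of an $\OD$ set of functions. Then the class of $g$ modulo $J$ is $\OD$. So anything defined from $g$ and ordinals that depends only on this class is $\OD$.

\subsection{Ranks}
All filters are proper. Normal filters, on a regular uncountable cardinal or on $[\nu]^{\aleph_0}$, extend the club filter. If $Z$ is $F$-positive, then $F+Z$ is the filter generated by $F\cup\{Z\}$.

Let $F$ be a countably complete filter on $T$. The order $<_F$ on functions $T\to\Ord$ is well-founded, and $\|f\|_F$ denotes the rank of $f$. If $F\s F'$ then $\|f\|_F\leq\|f\|_{F'}$. The constant function with value $\gamma$ has rank at least $\gamma$.

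\begin{definition}[Shelah \cite{Sh835}]
$F[f]$ is the family of complements of the sets $Z\s T$ such that either $Z$ is $F$-null or $\|f\|_{F+Z}>\|f\|_F$.
\end{definition}

The next lemma is essentially in \cite[\S0]{Sh835}. We include the proof because we need normality.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item $F[f]$ is a countably complete filter extending $F$. It is normal if $F$ is.
\item If $\|f\|_F\leq\|g\|_F$ then $f\leq_{F[f]}g$. If $\|f\|_F<\|g\|_F$ then $f<_{F[f]}g$.
\end{enumerate}
In particular, the triple $(F,F[f],\|f\|_F)$ determines $f$ modulo $F[f]$.
\end{lemma}
\begin{proof}
(1) Let $Z$ be an $F$-positive set that is a countable union of sets $Z_x$, or a diagonal union if $F$ is normal. By shrinking the $Z_x$ we may assume that they partition $Z$, and that a subset of $Z$ is null whenever its intersection with each $Z_x$ is null. It suffices to show that if $\|f\|_{F+Z_x}\geq\rho$ for all positive $Z_x$, then $\|f\|_{F+Z}\geq\rho$.

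We argue by induction on $\rho$, for all $f$ at once. Given $\rho'<\rho$, choose $g_x<_{F+Z_x}f$ with $\|g_x\|_{F+Z_x}\geq\rho'$ for each positive $Z_x$. Let $g$ agree with $g_x$ on $Z_x$. Then $g<_{F+Z}f$, and $\|g\|_{F+Z}\geq\rho'$ by induction.

(2) If $Z=\{t\mid g(t)<f(t)\}$ is $F$-positive, then
$$\|f\|_{F+Z}>\|g\|_{F+Z}\geq\|g\|_F\geq\|f\|_F.$$
So $Z$ is $F[f]$-null. For the strict version use $\{t\mid g(t)\leq f(t)\}$.
\end{proof}

\subsection{Cofinalities}
The following is a local form of an argument of Goldberg \cite[\S2]{Gol}.

\begin{lemma}\label{lem:goldberg}
Let $\delta$ be regular in $\HOD$ with $\cf(\delta)>\omega$, and let $\theta$ be an infinite cardinal. If $S=\{\xi<\delta\mid\cf^{\HOD}(\xi)<\theta^+\}$ is stationary, then $|\delta|\leq\cf(\delta)\cdot\theta$.
\end{lemma}
\begin{proof}
By Fodor's lemma, for each $\alpha<\delta$ there is a least $\alpha'<\delta$ such that $\ran(c_\xi)$ meets $[\alpha,\alpha')$ for stationarily many $\xi\in S$. The map $\alpha\mapsto\alpha'$ is in $\HOD$, where $\delta$ is regular. So there is a $\delta$-sequence of pairwise disjoint intervals of this form. If $C\s\delta$ is a club of size $\cf(\delta)$, each of them meets $\bigcup_{\xi\in C\cap S}\ran(c_\xi)$, a set of size at most $\cf(\delta)\cdot\theta$.
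\end{proof}

\subsection{PCF theory}
The results in this subsection are due to Shelah \cite{ShBook}. We quote them from \cite{AM}. A set $A$ of regular cardinals is \emph{progressive} if $|A|<\min A$.

\begin{fact}[{\cite[\S4]{AM}}]\label{fact:pcf}
Let $A$ be progressive.
\begin{enumerate}
\item The cofinality of $\prod A$ in the pointwise order is $\max\pcf(A)$.
\item There are \emph{generators} $B_\lambda\s A$ for $\lambda\in\pcf(A)$. Finitely many of them cover $A$, and $\prod B_\lambda$ has true cofinality $\lambda$ modulo the ideal generated by $\{B_\nu\mid\nu<\lambda\}$.
\end{enumerate}
\end{fact}

Let $I$ be a proper ideal on a set $A$ of ordinals, and let $\vec f=\langle f_\xi\mid\xi<\lambda\rangle$ be $<_I$-increasing with $\lambda$ regular. An \emph{exact upper bound} of $\vec f$ is a least upper bound $g$ such that every $h<_Ig$ is $<_I$ some $f_\xi$. For regular $\tau$, the property $(*)_\tau$ says the following. Every unbounded $U\s\lambda$ has a subset $U_0$ of order type $\tau$ for which there are $Z_\xi\in I$ with $f_\xi(a)<f_\zeta(a)$ whenever $\xi<\zeta$ are in $U_0$ and $a\notin Z_\xi\cup Z_\zeta$.

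\begin{fact}[{\cite[Theorem~2.15, Lemma~2.19, Theorem~2.21]{AM}}]\label{fact:eub}
Let $\tau$ and $\lambda$ be regular with $\tau^{++}<\lambda$.
\begin{enumerate}
\item If $|A|<\tau$ and $\vec f$ satisfies $(*)_\tau$, then $\vec f$ has an exact upper bound $g$, and $\{a\mid\cf(g(a))<\tau\}\in I$.
\item If every $\delta<\lambda$ of cofinality $\tau^{++}$ has a club subset $E$ with $\sup_{\xi\in E}f_\xi<_If_\delta$, then $\vec f$ satisfies $(*)_\tau$.
\item If $A$ consists of regular cardinals and $\prod A/I$ is $\lambda$-directed, then there is a $<_I$-increasing $\lambda$-sequence in $\prod A$ that satisfies $(*)_\tau$ simultaneously for all such $\tau$ with $\{a\in A\mid a\leq\tau^{++}\}\in I$.
\end{enumerate}
\end{fact}

\begin{lemma}[No holes]\label{lem:noholes}
Let $A$ be a set of regular cardinals and let $\tau,\nu$ be regular. Assume $|A|<\tau$, $\tau^{++}<\min A$ and $\tau^{++}<\nu\leq\max\pcf(A)$. Then $\nu\in\pcf(B)$ for some set $B=\{b_a\mid a\in A\}$ of regular cardinals with $\tau\leq b_a\leq a$.
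\end{lemma}
\begin{proof}
Take an ultrafilter $D$ with $\cf(\prod A/D)\geq\nu$. By Fact~\ref{fact:eub}, some $<_D$-increasing $\nu$-sequence has an exact upper bound $e$ with $e(a)\leq a$ and $\cf(e(a))\geq\tau$ for all $a$. Put $b_a=\cf(e(a))$, so that $\cf(\prod_ab_a/D)=\nu$. Since $|A|<\min B$, the functions $a\mapsto h(b_a)$ with $h\in\prod B$ are cofinal in $\prod_ab_a$. Hence the projection of $D$ to $B$ witnesses $\nu\in\pcf(B)$.
\end{proof}

\section{A covering lemma for HOD}\label{sec:dichotomy}

We first bound the number of functions of a given rank. This plays the role of the Erd\H{o}s--Rado argument in \cite{BCGHP}.

\begin{lemma}\label{lem:few}
Let $F$ be a countably complete filter on an infinite set $T$ and let $\gamma,\rho$ be ordinals. There is a set $M$ of at most $2^{|T|}$ functions such that every $g\colon T\to\gamma$ with $\|g\|_F=\rho$ is equal modulo $F[g]$ to a member of $M$.
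\end{lemma}
\begin{proof}
For large $\chi$, take $N\prec H_\chi$ of size $2^{|T|}$, closed under $|T|$-sequences, with $T\cup\{T,F,\gamma,\rho\}\s N$. Let $M$ be the set of functions in $N$. Given $g$, let $\bar g(t)$ be the least ordinal in $N\setminus g(t)$. Both $\bar g$ and $Z=\{t\mid g(t)<\bar g(t)\}$ belong to $N$.

Suppose that $Z$ is $F[g]$-positive, so that $\|g\|_{F+Z}=\rho$. By elementarity there is $g'\in N$ with $g'<\bar g$ on $Z$ and $\|g'\|_{F+Z}=\rho$. The values of $g'$ are in $N$, so $g'<g$ on $Z$. This is impossible, as the two functions have the same rank.
\end{proof}

\begin{lemma}\label{lem:envelope}
Let $F$ be an $\OD$ countably complete filter on an infinite set $T$, let $S$ be $F$-positive, and let $\theta\geq2^{|T|}$. Let $\langle Y_t\mid t\in S\rangle$ be any sequence of $\OD$ sets of ordinals of size at most $\theta$. Then there are a countably complete filter $F'\supseteq F+S$, normal if $F$ is, and an $\OD$ set $Y$ of size at most $\theta$ such that
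$$\{t\in S\mid x\in Y_t\}\text{ is $F'$-positive}\;\Longrightarrow\;x\in Y.$$
\end{lemma}
\begin{proof}
Let $\langle O_\xi\mid\xi\in\Ord\rangle$ be the canonical enumeration of the $\OD$ sets of ordinals of size at most $\theta$. Define $f$ on $S$ by $O_{f(t)}=Y_t$. Off $S$, let $f$ take a constant value greater than $\|f\|_{F+S}$. Then $S$ belongs to $F':=F[f]$.

Fix $\gamma$ with $\ran(f)\s\gamma$ and put $\rho=\|f\|_F$. Let $Y$ consist of those $x$ for which there is $g\colon T\to\gamma$ such that $\|g\|_F=\rho$ and $\{t\mid x\in O_{g(t)}\}$ is $F[g]$-positive. This set is $\OD$, and taking $g=f$ gives the implication. With $M$ as in Lemma~\ref{lem:few}, each member of $Y$ lies in $O_{\bar g(t)}$ for some $\bar g\in M$ and $t\in T$. Thus $|Y|\leq\theta$.
\end{proof}

\begin{corollary}[Compactness of covering]
Let $X$ be an infinite set of ordinals and let $\theta\geq2^{(|X|^{\aleph_0})}$. If every countable subset of $X$ is contained in an $\OD$ set of size at most $\theta$, then so is $X$.
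\end{corollary}
\begin{proof}
Write $X=\{x_\alpha\mid\alpha<|X|\}$. Apply Lemma~\ref{lem:envelope} to the club filter on $[|X|]^{\aleph_0}$, with $Y_t\supseteq\{x_\alpha\mid\alpha\in t\}$.
\end{proof}

The dichotomy in Theorem~\ref{thm:dichotomy} is similar in form to the P-ideal dichotomy of Abraham--Todor\v{c}evi\'c \cite{AT}, but it needs no forcing axiom.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The alternatives clearly exclude each other. Call a set \emph{small} if it is an $\OD$ set of ordinals of size at most $\theta$. Let $J$ be the $\sigma$-ideal of subsets of $X$ that are covered by countably many small sets. Assume that (1) fails, so that $X\notin J$.

Put $\nu=2^{|X|}$ and $T=[\nu]^{\aleph_0}$, and note that $|T|=\nu$. Allowing repetitions, write $X=\{x_\alpha\mid\alpha<\nu\}$ and $J=\{E_\alpha\mid\alpha<\nu\}$. Say that a set $Y$ \emph{escapes} $t\in T$ if for every $\alpha\in t$ there is $\beta\in t$ with $x_\beta\in Y\setminus E_\alpha$.

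\begin{claim}
The set $S$ of those $t\in T$ that some small set escapes is nonstationary.
\end{claim}
\begin{proof}[Proof of claim]
Suppose otherwise. For $t\in S$ choose a small $Y_t$ that escapes $t$. Lemma~\ref{lem:envelope}, applied to the club filter, yields a normal filter $F'$ and a small set $Y$. Fix $\alpha$ with $Y\cap X=E_\alpha$. For $F'$-almost all $t$ we have $\alpha\in t\in S$, so some $\beta\in t$ has $x_\beta\in Y_t\setminus E_\alpha$. By normality a single $\beta$ works on an $F'$-positive set. Then $x_\beta\in Y\setminus E_\alpha$, a contradiction.
\end{proof}

Let $C$ be a club disjoint from $S$. Since $X\notin J$, we can build a continuous $\s$-increasing sequence $\langle t_i\mid i<\omega_1\rangle$ in $C$ together with distinct points
$$z_i\in\{x_\beta\mid\beta\in t_{i+1}\}\setminus\textstyle\bigcup_{\alpha\in t_i}E_\alpha.$$
Suppose that a small set $Y$ contains $z_{i_n}$ for all $n$, where $i_0<i_1<\cdots$. Let $i=\sup_ni_n$. Every $\alpha\in t_i$ lies in some $t_{i_n}$, and then $z_{i_n}\in Y\setminus E_\alpha$. So $Y$ escapes $t_i$, contrary to $t_i\in C$. Therefore $Z=\{z_i\mid i<\omega_1\}$ witnesses (2).

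\smallskip

It remains to find the ideal. Let $F$ be the club filter on $\omega_1$. By (2) there are functions $g\colon\omega_1\to\gamma$ under which every small set has finite preimage. Let $R$ be the set of those of least $F$-rank, and put
$$K=\{B\in\mathcal{P}(\gamma)\cap\HOD\mid g^{-1}[B]\text{ is $F[g]$-null for all }g\in R\}.$$
Then $K\in\HOD$ is a proper countably complete ideal containing the small subsets of $\gamma$.

Let $M$ be given by Lemma~\ref{lem:few}. For each $K$-positive $B$, choose $g\in R$ witnessing positivity and $\bar g\in M$ equal to $g$ modulo $F[g]$. Attach to $B$ the pair $(\bar g,D)$, where $D=\{i\mid g(i)=\bar g(i)\in B\}$. The set $D$ is $F[g]$-positive. If $B'$ receives the same pair, then $g[D]\s B\cap B'$, and so $B\cap B'\notin K$. There are at most $2^{\aleph_1}$ pairs, which gives the saturation.
\end{proof}

\section{Magidor's covering theorem for HOD}\label{sec:cover}

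\begin{setup}\label{setup:cover}
Throughout this section, every countable set of ordinals is contained in an $\OD$ set of size at most $\aleph_1$.
\end{setup}

\begin{lemma}[Goldberg \cite{Gol}]\label{lem:cf}
If $\delta\geq\aleph_2$ is regular in $\HOD$, then $\cf(\delta)=|\delta|$.
\end{lemma}
\begin{proof}
Every ordinal of countable cofinality has $\HOD$-cofinality less than $\aleph_2$. So $\cf(\delta)>\omega$, and Lemma~\ref{lem:goldberg} applies with $\theta=\aleph_1$.
\end{proof}

We shall reduce covering to a question about products.

\begin{definition}
A set $A\in\HOD$ of $\HOD$-regular cardinals is \emph{admissible} if $|a|>|A|+\aleph_1$ for all $a\in A$. It is \emph{dominated} if $\Hprod A$ is cofinal in $\prod A$ in the pointwise order.
\end{definition}

An admissible set $A$ is progressive in $\HOD$. By Lemma~\ref{lem:cf}, its members have cofinality greater than $|A|+\aleph_1$ in $V$.

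\begin{lemma}\label{lem:union}
An admissible set $A$ that is a countable union of dominated sets is dominated. In particular:
\begin{enumerate}
\item Countable admissible sets are dominated.
\item If $A\cap\beta$ is dominated for all $\beta\in A$ but $A$ is not, then $A$ has no maximum and $\cf(\sup A)>\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $f\in\prod A$, there are $h_n\in\Hprod A$ with $f\leq\sup_nh_n$. Cover $\{h_n\mid n<\omega\}$ by an $\OD$ set $H\s\Hprod A$ of size at most $\aleph_1$. Then $f\leq\sup H\in\Hprod A$.
\end{proof}

\subsection{Domination without cardinal arithmetic}

The next proposition is the main step. From a counterexample we first extract a function that dominates $\HOD$ modulo a normal filter, which need not be definable. We then replace it by a function that is ordinal definable modulo an ideal. Finally we code that function on smaller cardinals, where domination is already known, and use normality to obtain an ordinal definable bound for it.

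\begin{proposition}\label{prop:main}
Let $\theta$ be an uncountable cardinal and let $\kappa=\theta^{+\omega}$. Every admissible set $A$ with $|A|<\kappa<\min A$ is dominated.
\end{proposition}
\begin{proof}
In this proof, \emph{small} means of size less than $\kappa$. The sequence $\langle\theta^{+n}\mid n<\omega\rangle$ is $\OD$, so $\kappa$ is singular in $\HOD$. By Lemma~\ref{lem:cf}, every $\HOD$-regular cardinal above $\kappa$ has cofinality greater than $\kappa$.

Suppose that $A$ is a counterexample with $\sigma=\sup\{a+1\mid a\in A\}$ as small as possible. By Lemma~\ref{lem:union}, $A$ has no maximum and $\mu:=\cf(\sigma)$ is uncountable. Also $\mu\leq|A|<\kappa$. After removing finitely many points we may assume $\min A>(\kappa^{+3})^{\HOD}$. Fix $f\in\prod A$ that is not bounded by any member of $\Hprod A$.

Let $\langle\beta_k\mid k<\mu\rangle$ be increasing and cofinal in $A$. Below, $i$ ranges over the nonzero limit ordinals less than $\mu$, and $\sigma_i=\sup_{k<i}\beta_k$. Let $L$ be the set of limit points of $A$ below $\sigma$. It is small and belongs to $\HOD$. For $\alpha\in L$ put $m_\alpha=(\max\pcf(A\cap\alpha))^{\HOD}$.

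\begin{claim}\label{claim:one}
There are a normal filter $F$ on $\mu$, a small admissible set $P$ with $\min P>\kappa$, ordinals $\lambda_i\leq m_{\sigma_i}$ and a function $w\in\prod P$ with the following property. For each $h\in\Hprod P$,
$$\lambda_i\in P\text{ and }h(\lambda_i)<w(\lambda_i)\quad\text{for $F$-almost all $i$}.$$
\end{claim}
\begin{proof}[Proof of claim]
Working in $\HOD$, choose for each $\alpha\in L$ a pointwise cofinal family $\langle q^\alpha_\zeta\mid\zeta<m_\alpha\rangle$ in $\prod(A\cap\alpha)$. Since $A\cap\sigma_i$ is dominated, there is $\psi(i)<m_{\sigma_i}$ with $f\restriction\sigma_i\leq q^{\sigma_i}_{\psi(i)}$. If $Y$ is a small $\OD$ set of ordinals, then $\psi(i)\notin Y$ for all large $i$. Otherwise the pointwise supremum of $\{q^\alpha_\zeta\mid\alpha\in L,\ \zeta\in Y\cap m_\alpha\}$ would be a member of $\Hprod A$ that bounds $f$.

For a small $\OD$ set of ordinals $Y\supseteq\{m_\alpha\mid\alpha\in L\}$, define
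$$u_Y(i)=\min(Y\setminus\psi(i))\leq m_{\sigma_i}.$$
Let $\mathcal{C}$ be the club filter on $\mu$ and choose $Y$ with $\|u_Y\|_{\mathcal{C}}$ least. Put $u=u_Y$ and $F=\mathcal{C}[u]$. Then $\psi(i)<u(i)$ for all large $i$. For any small $\OD$ set of ordinals $Y'$, Lemma~\ref{lem:rank} gives $u\leq_Fu_{Y\cup Y'}$. That is,
\begin{equation}\label{eq:gap}
Y'\cap[\psi(i),u(i))=\emptyset\quad\text{for $F$-almost all $i$}.
\end{equation}

Let $\lambda_i=\cf^{\HOD}(u(i))$ and $P=\{\cf^{\HOD}(y)\mid y\in Y\}\setminus\kappa$. For $n<\omega$, apply \eqref{eq:gap} to the union of the sets $\ran(c_y)$ with $y\in Y$ and $\cf^{\HOD}(y)<\theta^{+n}$. This shows that $\lambda_i\geq\theta^{+n}$ almost everywhere. By countable completeness, $\lambda_i\in P$ almost everywhere.

When $\psi(i)<u(i)$, let $\zeta_i<\lambda_i$ be least with $c_{u(i)}(\zeta_i)\geq\psi(i)$. Define $w\in\prod P$ by $w(\nu)=\sup\{\zeta_i\mid\lambda_i=\nu\}$. Given $h\in\Hprod P$, apply \eqref{eq:gap} to
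$$\{c_y(h(\cf^{\HOD}(y)))\mid y\in Y,\ \cf^{\HOD}(y)\in P\}.$$
We get $h(\lambda_i)<\zeta_i\leq w(\lambda_i)$ almost everywhere.
\end{proof}

Fix in $\HOD$ a sequence of generators $B_\nu$ for $P$. Finitely many of them cover $P$, so there is a least $\lambda$ for which $\{i\mid\lambda_i\in B_\lambda\}$ is $F$-positive. Add this set to $F$. The filter remains normal and Claim~\ref{claim:one} remains true. Put $Q=B_\lambda$, and let $J$ be the ideal on $Q$ generated in $V$ by the sets $Q\cap B_\nu$ for $\nu<\lambda$. Then $J$ is $\OD$, and
\begin{equation}\label{eq:null}
\text{for each $E\in J$,}\quad\lambda_i\in Q\setminus E\text{ for $F$-almost all $i$}.
\end{equation}

\begin{claim}\label{claim:two}
$\Hprod Q$ has a least upper bound $g$ modulo $J$. Moreover, for each $h\in\Hprod Q$,
$$h(\lambda_i)<g(\lambda_i)<\lambda_i\quad\text{for $F$-almost all $i$}.$$
\end{claim}
\begin{proof}[Proof of claim]
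We obtain $g$ as in Magidor's argument \cite[Theorem~2.33]{AM}. In $\HOD$, build $\langle f_\xi\mid\xi<\lambda\rangle$ increasing and cofinal in $\Hprod Q$ modulo $J$. At each limit $\delta$ with $\cf^{\HOD}(\delta)<\kappa$, pick a club $E_\delta\s\delta$ of order type $\cf^{\HOD}(\delta)$ and make $f_\delta$ exceed $\sup_{\xi\in E_\delta}f_\xi$. This is possible because $\min Q>\kappa$.

In $V$, let $\tau=(|Q|+\aleph_0)^+$. Then $\tau^{++}<\kappa<\cf(\lambda)$. If $\cf(\delta)=\tau^{++}$, then $|\cf^{\HOD}(\delta)|=\tau^{++}$ by Lemma~\ref{lem:cf}, so $E_\delta$ is defined. Let $C\s\lambda$ be a club of order type $\cf(\lambda)$. The clubs $E_\delta\cap C$ show that $\langle f_\xi\mid\xi\in C\rangle$ satisfies the hypothesis of Fact~\ref{fact:eub}(2). By Fact~\ref{fact:eub}(1) it has an exact upper bound $g$. This is a least upper bound of $\Hprod Q$, and the first inequality follows from \eqref{eq:null}.

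Let $Z=\{\nu\in Q\mid w(\nu)<g(\nu)\}$. By exactness there is $\xi$ such that $w<f_\xi$ on $Z$, modulo $J$. But $f_\xi(\lambda_i)<w(\lambda_i)$ almost everywhere. By \eqref{eq:null}, almost all $i$ satisfy $\lambda_i\notin Z$, and hence $g(\lambda_i)\leq w(\lambda_i)<\lambda_i$.
\end{proof}

Work in $\HOD$ for a moment. For each $\nu\in Q$ choose a set $R_\nu$ of regular cardinals above $\kappa$ with $|R_\nu|\leq|A|$ and $\nu\in\pcf(R_\nu)$, making $\sup\{b+1\mid b\in R_\nu\}$ as small as possible. The set $\{\nu\}$ is always a candidate. Choose also an ultrafilter $D_\nu$ on $R_\nu$ and a sequence $\langle p^\nu_\zeta\mid\zeta<\nu\rangle$ that is increasing and cofinal in $\prod R_\nu/D_\nu$. Let $R=\bigcup_{\nu\in Q}R_\nu$.

Back in $V$, the set $R$ is small and admissible. Moreover,
\begin{equation}\label{eq:below}
R_{\lambda_i}\s\sigma_i\quad\text{whenever }\lambda_i\in Q.
\end{equation}
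If $\lambda_i<\sigma_i$, this is because $\{\lambda_i\}$ was a candidate. Otherwise apply Lemma~\ref{lem:noholes} in $\HOD$ to $A\cap\sigma_i$, with $\nu=\lambda_i\leq m_{\sigma_i}$ and with $\kappa^{+\HOD}$ in the role of $\tau$.

Let $\beta\in A$. By the minimality of $\sigma$, the set $R\cap\beta$ is dominated. Since $Q$ is small, a single member of $\Hprod(R\cap\beta)$ bounds all the functions $p^\nu_{g(\nu)}\restriction\beta$ with $g(\nu)<\nu$. So we may let $h_\beta$ be the first member of $\Hprod(R\cap\beta)$, in the canonical well-order, such that
$$\{\nu\in Q\mid g(\nu)<\nu\text{ and }p^\nu_{g(\nu)}(b)>h_\beta(b)\text{ for some }b\in R_\nu\cap\beta\}\in J.$$
This condition depends only on the class of $g$ modulo $J$, which is $\OD$. Therefore $\langle h_\beta\mid\beta\in A\rangle\in\HOD$. Let $h\in\Hprod R$ be the pointwise supremum of this sequence.

By \eqref{eq:null} and Claim~\ref{claim:two}, for each $k<\mu$ almost all $i$ satisfy $p^{\lambda_i}_{g(\lambda_i)}\leq h$ on $R_{\lambda_i}\cap\beta_k$. By normality, almost all $i$ satisfy this for every $k<i$. In view of \eqref{eq:below},
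$$p^{\lambda_i}_{g(\lambda_i)}\leq h\restriction R_{\lambda_i}\quad\text{for $F$-almost all $i$}.$$
For $\nu\in Q$ let $h'(\nu)$ be the least $\zeta$ with $h\restriction R_\nu<_{D_\nu}p^\nu_\zeta$. Then $h'\in\Hprod Q$, and $g(\lambda_i)<h'(\lambda_i)$ almost everywhere. This contradicts Claim~\ref{claim:two}.
\end{proof}

\subsection{Domination without cardinal-correctness}

If many cardinals of $\HOD$ are collapsed, a scale of $\HOD$ may be too short in $V$ for Fact~\ref{fact:eub} to apply. When $\HOD$ satisfies GCH, ranks provide another source of least upper bounds.

\begin{proposition}\label{prop:gch}
If $\HOD\models\mathrm{GCH}$, then every admissible set is dominated.
\end{proposition}
\begin{proof}
By induction and Lemma~\ref{lem:union}, it suffices to consider an admissible $A$ with no maximum such that $\sigma=\sup A$ has uncountable cofinality and $A\cap\beta$ is dominated for all $\beta<\sigma$. Write $\leq^*$ for domination modulo bounded subsets of the domain.

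Let $\alpha<\sigma$ be a limit point of $A$. In $\HOD$, $\alpha$ is singular, so $\prod(A\cap\alpha)$ is $\alpha^+$-directed under $\leq^*$. By GCH it has size $\alpha^+$. So we can choose in $\HOD$, for all such $\alpha$, a $\leq^*$-increasing and cofinal sequence $\langle p^\alpha_\zeta\mid\zeta<\alpha^{+\HOD}\rangle$ in this product. It is still cofinal in $V$, since $A\cap\alpha$ is dominated.

For $f\in\prod A$, let $\varphi_f(\alpha)$ be the least $\zeta$ with $f\restriction\alpha\leq^*p^\alpha_\zeta$. Let $\rho(f)$ be the rank of $\varphi_f$ with respect to the club filter on $\sigma$. For $a\in A$ put
$$f^+(a)=\min\{\gamma\mid p^\alpha_{\varphi_f(\alpha)}(a)\leq\gamma\text{ for club many }\alpha<\sigma\}.$$
Since $\cf(\sigma)\leq|A|<\cf(a)$, we have $f^+\in\prod A$. Changing $f$ on a bounded set does not change $f^+$.

\begin{claim}
If $\rho(f')\leq\rho(f)$, then $f'\leq^*f^+$.
\end{claim}
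\begin{proof}[Proof of claim]
Stationarily many $\alpha$ satisfy $\varphi_{f'}(\alpha)\leq\varphi_f(\alpha)$, and hence $f'\restriction\alpha\leq^*p^\alpha_{\varphi_f(\alpha)}$. By Fodor's lemma there is $\beta<\sigma$ such that, for stationarily many $\alpha$, this inequality holds everywhere on $A\cap[\beta,\alpha)$. So $f'(a)\leq f^+(a)$ for all $a\geq\beta$.
\end{proof}

Given $f\in\prod A$, let $f_0=f$, $f_{n+1}=f_n^+$ and $g=\sup_nf_n$. The set
$$\mathcal{B}=\{f'\in\textstyle\prod A\mid\rho(f')<\sup_n(\rho(f_n)+1)\}$$
is $\OD$, since $f$ enters its definition only through one ordinal. It contains every $f_n$, and by the claim each of its members is $\leq^*$ some $f_{n+1}$. As $\cf(\sigma)>\omega$, it follows that $g$ is a least upper bound of $\mathcal{B}$ modulo bounded sets. Hence $g^+\in\HOD$. By the claim again, $f\leq g\leq^*g^+$. Proper initial segments of $A$ are dominated, so some member of $\Hprod A$ bounds $f$ everywhere.
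\end{proof}

\subsection{From domination to covering}

The next lemma adapts a familiar construction from pcf theory.

\begin{lemma}\label{lem:tocover}
Let $\theta$ be an uncountable cardinal and let $X$ be a set of ordinals with $|X|\leq\theta$.
\begin{enumerate}
\item $X$ is covered by countably many $\OD$ sets of size less than $\theta^{+\omega}$.
\item If every admissible set is dominated, then $X$ is contained in an $\OD$ set of size at most $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) let $\tau_n=\theta^{+n}$ and $\kappa=\theta^{+\omega}$. For (2) let $\tau_n=\theta$ and $\kappa=\theta^+$. We build $\OD$ sets $Y_0\s Y_1\s\cdots$ with $|Y_n|\leq\tau_n$, starting from $Y_0=\{\sup X\}$. For $x\in X$ write $y_n(x)=\min(Y_n\setminus x)$.

Given $Y_n$, let $A_n=\{\cf^{\HOD}(y)\mid y\in Y_n\}\setminus\kappa$. This set is admissible. It is dominated, by Proposition~\ref{prop:main} in case (1) and by assumption in case (2). Its members have cofinality greater than $|X|$. So there is $h\in\Hprod A_n$ such that $c_y(h(a))\geq x$ whenever $x\in X$, $y=y_n(x)>x$ and $a=\cf^{\HOD}(y)\in A_n$. Form $Y_{n+1}$ by adding to $Y_n$, for each nonzero $y\in Y_n$ with $a=\cf^{\HOD}(y)$:
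\begin{itemize}
\item all of $\ran(c_y)$, if $a<\tau_n^+$;
\item the point $c_y(h(a))$, if $a\in A_n$.
\end{itemize}

For $x\in X$, the sequence $y_n(x)$ is nonincreasing, so it has an eventual value $y$. Suppose $y>x$. For large $n$ one of the two clauses applies to $y$ and puts a point of $[x,y)$ into $Y_{n+1}$, which is absurd. Thus $X\s\bigcup_nY_n$, and (1) follows.

For (2), use Setup~\ref{setup:cover} to cover $\{Y_n\mid n<\omega\}$ by an $\OD$ family of at most $\aleph_1$ sets of ordinals, each of size at most $\theta$. Its union is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
(1) We argue by induction on $\theta=|X|$. The countable case is the hypothesis. For uncountable $\theta$, write $X$ as an increasing union of infinite sets $X_i$ of size less than $\theta$, for $i<\cf(\theta)$. Choose $\OD$ sets of ordinals $Y_i\supseteq X_i$ with $|Y_i|<|X_i|^{+\omega}$. We may assume that a single $n$ satisfies $|Y_i|\leq\theta^{+n}$ for all $i$. Indeed, if $\theta$ is a limit cardinal then $n=0$ works, and otherwise we pass to an unbounded set of indices.

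There is an $\OD$ family $\mathcal{Y}\s\HOD$ of size less than $\theta^{+\omega}$ that contains $Y_i$ for unboundedly many $i$. If $\cf(\theta)=\omega$, this is the hypothesis. Otherwise it follows from Lemma~\ref{lem:tocover}(1), applied to the codes of the $Y_i$, and the pigeonhole principle. The union of those members of $\mathcal{Y}$ that are sets of ordinals of size at most $\theta^{+n}$ is the desired cover.

(2) Let $A$ be admissible and let $\theta=|A|+\aleph_1$. By cardinal-correctness, $A\cap\theta^{+\omega}$ is countable. The rest of $A$ is dominated by Proposition~\ref{prop:main}. So $A$ is dominated by Lemma~\ref{lem:union}, and Lemma~\ref{lem:tocover}(2) applies.

(3) Combine Proposition~\ref{prop:gch} with Lemma~\ref{lem:tocover}(2).
\end{proof}

\section{Silver's theorem for HOD}\label{sec:silver}

We no longer assume any covering.

\subsection{Strong limit cardinals}

\begin{setup}
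Let $\kappa$ be a singular strong limit cardinal with $\mu=\cf(\kappa)>\omega$. Fix an increasing continuous sequence $\vec\kappa=\langle\kappa_i\mid i<\mu\rangle$ of infinite cardinals cofinal in $\kappa$, and a stationary set $S\s\mu$. Let $\mathcal{N}$ be the set of normal filters on $\mu$ that contain $S$, so that $|\mathcal{N}|<\kappa$. For $g\colon\mu\to\Ord$ put
$$g^*=\sup\{\|g\|_F\mid F\in\mathcal{N}\}.$$
\end{setup}

Let $z\s2^{2^\mu}$ code enumerations of $\mathcal{P}(\mu)$ and $\mathcal{P}(\mathcal{P}(\mu))$, and let $W=\HOD_{\{z\}}$. Then $\mathcal{N}\in W$. By Vop\v{e}nka's theorem \cite[Theorem~6]{WDR}, $W$ is a generic extension of $\HOD$ by a copy of the algebra of $\OD$ subsets of $\mathcal{P}(2^{2^\mu})$. This algebra has size less than $\kappa$. So $W$ and $\HOD$ have the same cardinals $\delta\geq\kappa$, and they agree on $2^\delta$ for these $\delta$.

The following estimates are standard.

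\begin{lemma}\label{lem:estimates}
$\vec\kappa^{\,*}=\kappa$. For every $F\in\mathcal{N}$ we have $\|i\mapsto\kappa_i^+\|_F\geq\kappa^+$ and $\|i\mapsto2^{\kappa_i}\|_F\geq2^\kappa$.
\end{lemma}
\begin{proof}
If $f<_F\vec\kappa$, then by normality $f$ is bounded by some $\kappa_j$ on a positive set $Z$. So $\|f\|_F\leq\|f\|_{F+Z}<(\kappa_j^\mu)^+<\kappa$. Together with the constant functions, this gives $\vec\kappa^{\,*}=\kappa$.

Any $\kappa$ members of $\prod_i\kappa_i^+$ have a strict upper bound modulo bounded sets. So this product contains an increasing sequence of length $\kappa^+$.

For $X\s\kappa$ let $f_X(i)<2^{\kappa_i}$ code $X\cap\kappa_i$. These functions are pairwise eventually different, so $X\mapsto(F[f_X],\|f_X\|_F)$ is injective by Lemma~\ref{lem:rank}. Since $|\mathcal{N}|<\kappa$, there are $2^\kappa$ different ranks.
\end{proof}

The next lemma transfers inequalities from $\HOD$ below $\kappa$ to $\HOD$ above $\kappa$. The functions $g$ and $h$ need not be definable.

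\begin{lemma}[Transfer]\label{lem:transfer}
Let $F\in\mathcal{N}$ and let $g,h\colon\mu\to\Ord$ with $g(i)\geq\kappa_i$ for all $i$. Put $\delta=|g^*|^{\HOD}$.
\begin{enumerate}
\item If $\HOD\models|h(i)|\leq|g(i)|$ for all $i\in S$, then $\|h\|_F$ has cardinality at most $\delta$ in $\HOD$.
\item If $\HOD\models|h(i)|\leq2^{|g(i)|}$ for all $i\in S$, then $\|h\|_F$ has cardinality at most $(2^\delta)^{\HOD}$ in $\HOD$.
\item If $g(i)<\kappa_i^+$ for all $i\in S$, then $g^*<\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $G\in\mathcal{N}$ and $k\colon\mu\to\Ord$, call $(G,G[k],\|k\|_G)$ the \emph{$G$-name} of $k$. It belongs to $W$, it depends only on $k$ modulo $G$, and it determines $k$ modulo $G[k]$.

Let $F'=F[h]$ and $\eta=\|h\|_{F'}\geq\|h\|_F$. Since $\delta\geq\kappa$, for (1) and (2) it is enough to bound the cardinality of $\eta$ in $W$. The class of $h$ modulo $F'$ is determined by the $F$-name of $h$, so it is ordinal definable from $z$.

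For each $\rho<\eta$ choose $f_\rho<_{F'}h$ with $\|f_\rho\|_{F'}=\rho$, in such a way that $F_\rho:=F'[f_\rho]$ comes as early as possible in the enumeration coded by $z$. The map sending $\rho$ to $F_\rho$ and to the classes of $h$ and $f_\rho$ modulo $F_\rho$ is then ordinal definable from $z$. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:distinct}
\text{if $\rho<\rho'$ and $F_\rho=F_{\rho'}$, then $f_\rho<f_{\rho'}$ modulo $F_\rho$.}
\end{equation}

(1) For an ordinal $\gamma$, let $e_\gamma$ be the $\HOD$-least bijection from $\gamma$ to $|\gamma|^{\HOD}$. Put $k_\rho(i)=e_{h(i)}(f_\rho(i))$. This is defined and less than $g(i)$ for $F_\rho$-almost all $i$. The map sending $\rho$ to the $F_\rho$-name of $k_\rho$ belongs to $W$ and takes values in $\mathcal{N}^2\times g^*$. It is injective by \eqref{eq:distinct}. So $|\eta|^W\leq\delta$.

\smallskip

(2) Now let $e_\gamma$ be the $\HOD$-least injection of $\gamma$ into $\mathcal{P}(\beta)\cap\HOD$, where $\beta$ is least possible. Put $x_\rho(i)=e_{h(i)}(f_\rho(i))$. This is a subset of $g(i)$ for $F_\rho$-almost all $i$. Let $t_\rho\s\mathcal{N}^2\times g^*$ be the set of all $G$-names of functions $k$ such that
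$$F_\rho\s G\in\mathcal{N},\qquad\|k\|_G<g^*,\qquad\{i\mid k(i)\in x_\rho(i)\}\in G[k].$$
The set $t_\rho$ depends only on $x_\rho$ modulo $F_\rho$. So the map $\rho\mapsto(F_\rho,t_\rho)$ belongs to $W$, and it suffices to show that it is injective.

Suppose that $\rho\neq\rho'$ and $F_\rho=F_{\rho'}$. By \eqref{eq:distinct}, $x_\rho(i)\neq x_{\rho'}(i)$ almost everywhere. Exchanging $\rho$ and $\rho'$ if necessary, we find an $F_\rho$-positive set $Z$ and a function $k$ with $k(i)\in x_\rho(i)\setminus x_{\rho'}(i)$ for all $i\in Z$. Let $G=F_\rho+Z$. Then $\|k\|_G<\|g\|_G\leq g^*$, so the $G$-name of $k$ belongs to $t_\rho$. Any function with the same name agrees with $k$ modulo $G[k]$, so this name does not belong to $t_{\rho'}$.

\smallskip

(3) Repeat the proof of (1) in $V$, with $g$ in place of $h$, with $\vec\kappa$ in place of $g$, and with arbitrary injections $g(i)\to\kappa_i$. For each $F\in\mathcal{N}$ this injects $\|g\|_F$ into $\mathcal{N}^2\times\kappa$. Since $|\mathcal{N}|<\kappa$, we get $g^*<\kappa^+$.
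\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:silver}]
In each case let $S$ be the set of $i$ such that $\kappa_i$ has the property in question, and fix $F\in\mathcal{N}$.

\smallskip

$\br$ Clause (1). Apply Lemma~\ref{lem:transfer}(2) with $g=\vec\kappa$ and $h(i)=2^{\kappa_i}$. By Lemma~\ref{lem:estimates} we get $2^\kappa\leq(2^\kappa)^{\HOD}$. The inequality $|(2^\kappa)^{\HOD}|\leq2^\kappa$ is trivial.

\smallskip

$\br$ Clauses (2) and (3). Let $g_\beta(i)=(\kappa_i^{+\beta})^{\HOD}$. We show by induction on $\beta<\mu$ that $g_\beta^*\leq(\kappa^{+\beta})^{\HOD}$. The case $\beta=0$ is in Lemma~\ref{lem:estimates}. Let $G\in\mathcal{N}$. If $h<_Gg_{\beta+1}$, we may assume that the inequality holds everywhere, and Lemma~\ref{lem:transfer}(1) gives $\|h\|_G<(\kappa^{+\beta+1})^{\HOD}$. If $\beta$ is a limit and $h<_Gg_\beta$, then by $\mu$-completeness there is $\beta'<\beta$ with $h<g_{\beta'}$ on a positive set $Z$. Hence $\|h\|_G\leq\|h\|_{G+Z}<g_{\beta'}^*$. This completes the induction. Both clauses now follow from the case $\beta=\alpha$ and Lemma~\ref{lem:estimates}.

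\smallskip

$\br$ Clause (4). Let $h(i)=\kappa_i^+$, which is regular in $\HOD$. Choose $g(i)\in[\kappa_i,\kappa_i^+)$ so that $\HOD\models h(i)\leq2^{|g(i)|}$ for all $i\in S$. By Lemma~\ref{lem:transfer}(3), $\delta=|g^*|^{\HOD}<\kappa^+$. By Lemmas~\ref{lem:estimates} and~\ref{lem:transfer}(2), $\kappa^+\leq(2^\delta)^{\HOD}$.
\end{proof}

In particular, if $(2^\lambda)^{\HOD}=2^\lambda$ on a stationary subset of $\kappa$ and $(2^\kappa)^{\HOD}$ is a cardinal, then $(2^\kappa)^{\HOD}=2^\kappa$. This is the statement asked for in \cite[Question~6.2]{BCGHP}.

\subsection{Arbitrary singular cardinals}

If $\kappa$ is not a strong limit, the parameter $z$ may collapse $\kappa^{+\HOD}$. We use a least upper bound in its place.

\begin{proof}[Proof of Theorem~\ref{thm:successor}]
Let $\mu=\cf(\kappa)$, and let $\langle\kappa_i\mid i<\mu\rangle$ be an increasing continuous sequence of cardinals above $\mu$ that is cofinal in $\kappa$. Let $S$ be the set of infinite cardinals $\lambda<\kappa$ with $\lambda^{+\HOD}=\lambda^+$. Suppose that $\gamma:=\kappa^{+\HOD}<\kappa^+$. Then $\cf(\gamma)<\kappa$, and there are two cases.

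\smallskip

$\br$ Suppose $\cf(\gamma)>\mu$. If $\xi<\gamma$ has countable cofinality, then $\cf^{\HOD}(\xi)\leq\kappa$, and equality is impossible because $\mu>\omega$. The club filter on $\gamma$ is $\mu^+$-complete, so for some $i$ there are stationarily many $\xi$ with $\cf^{\HOD}(\xi)<\kappa_i$. Lemma~\ref{lem:goldberg} gives $|\gamma|\leq\cf(\gamma)\cdot\kappa_i<\kappa$, which is absurd.

\smallskip

$\br$ Suppose $\cf(\gamma)\leq\mu$. In $\HOD$, the product of the successors $\lambda^{+\HOD}$, indexed by the infinite $\HOD$-cardinals $\lambda<\kappa$, is $\gamma$-directed modulo bounded sets. By Fact~\ref{fact:eub}(3), $\HOD$ has an increasing sequence $\langle f_\xi\mid\xi<\gamma\rangle$ in this product that satisfies $(*)_\tau$ in $\HOD$ for all regular $\tau<\kappa$.

In $V$, let $\{\gamma_k\mid k<\mu\}$ be cofinal in $\gamma$ and put $g(\kappa_i)=\sup_{k<i}f_{\gamma_k}(\kappa_i)$. Taking diagonal intersections shows that $g$ is a least upper bound of the $f_\xi$ modulo the club filter on $\kappa$. So its class modulo that filter is $\OD$.

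If $\lambda=\kappa_i\in S$, then $g(\lambda)<\lambda^+=\lambda^{+\HOD}$. Let $e_\lambda$ be the $\HOD$-least injection of $g(\lambda)$ into $\lambda$. For each $\xi<\gamma$, the function $r_\xi(\lambda)=e_\lambda(f_\xi(\lambda))$ is defined at all large $\kappa_i\in S$ and is regressive. Let $\beta_\xi<\kappa$ be least such that $r_\xi(\lambda)<\beta_\xi$ for stationarily many $\lambda\in S$. The sequence $\langle\beta_\xi\mid\xi<\gamma\rangle$ depends only on the class of $g$, so it is in $\HOD$. It therefore takes a constant value $\beta$ on an unbounded set $U\in\HOD$.

Let $\tau=(|\beta|+\mu)^+<\kappa$, and let $U_0\s U$ and the bounded sets $Z_\xi$ be given by $(*)_\tau$. For each $\xi\in U_0$ choose $i_\xi<\mu$ with $\kappa_{i_\xi}\notin Z_\xi$ and $r_\xi(\kappa_{i_\xi})<\beta$. Since $|U_0|=\tau$, there are $\xi<\zeta$ in $U_0$ with $i_\xi=i_\zeta=i$ and $r_\xi(\kappa_i)=r_\zeta(\kappa_i)$. Then $f_\xi(\kappa_i)=f_\zeta(\kappa_i)$, although $\kappa_i\notin Z_\xi\cup Z_\zeta$. This is a contradiction.
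\end{proof}

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:cover}(1) leaves a gap of finitely many cardinals. For this reason our results do not settle \cite[Question~6.4]{BCGHP}. By Propositions~\ref{prop:main} and~\ref{prop:gch}, a negative answer to the next question would require both a failure of GCH in $\HOD$ and uncountably many $\HOD$-cardinals between two consecutive cardinals of $V$.

\begin{question}
Suppose that every countable set of ordinals is contained in an $\OD$ set of size at most $\aleph_1$. Must $(\HOD,V)$ have the full cover property?
\end{question}

Section~\ref{sec:cover} avoids cardinal arithmetic by using a hypothesis about all countable sets. We do not know whether the same can be done one set at a time.

\begin{question}
Does the dichotomy of Theorem~\ref{thm:dichotomy} hold for every $\theta\geq|X|$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:silver}(3) hold for $\alpha\geq2$ when $\kappa$ is not a strong limit?
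\end{question}

\end{document}
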